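\documentclass[onecolumn,showpacs,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The limiting distribution of the inverse localization length in the finite-dimensional quantum kicked rotator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the fluctuations of localization measures in Izrailev's $N$-dimensional model of the quantum kicked rotator (QKR). Manos and Robnik [{\em Phys. Rev. E} {\bf 91}, 042904 (2015)] concluded from numerical data that the inverse localization length is nearly Gaussian, with a width independent of $N$, and asked for a theory of its distribution. We prove limit theorems for the true quadratic phases, with the kicking period drawn from an arbitrarily narrow interval. For the kick of Fishman, Grempel and Prange, at every strength, the end-to-end slope of the eigenstates fluctuates about Lloyd's value on the scale $N^{-1/2}$. The limit law is an explicit series of theta functions, with finite variance and infinite fourth moment. A law of the same type governs the Thouless measure for all even analytic kicks, including $k\cos\theta$, outside a discrete set of strengths. For the cosine kick with a random quasimomentum we also show that every limit distribution of the slopes in momentum space has an atom at its lower edge. None of these laws is Gaussian.
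\end{abstract}

\pacs{05.45.Mt, 72.15.Rn, 02.50.Cw}
\maketitle

\section{Introduction}

A strongly kicked classical rotator diffuses in angular momentum. Its quantum counterpart follows this diffusion only for a finite time, and its Floquet eigenstates fall off exponentially. This {\em dynamical localization} was discovered by Casati {\it et al.} \cite{CCFI}. Fishman, Grempel and Prange \cite{FGP} related it to Anderson localization by mapping the quantum kicked rotator (QKR) to a chain with a pseudorandom potential. The mapping suggests treating the QKR as a disordered wire, and for the mean localization length this works well \cite{She,Izr}. The fluctuations are a finer test. In a wire of length $N$ with independent disorder, the finite-size Lyapunov exponent is asymptotically Gaussian with variance of order $1/N$ \cite{LePage}.

Manos and Robnik \cite{MR} made this test numerically in Izrailev's model with $N\le3000$. They found a nearly Gaussian histogram of the slopes of the eigenstates, whose width did not decrease with $N$. They attributed this to the infinite bandwidth of the Floquet matrix, and posed the calculation of the distribution, for the QKR and similar systems, as an open problem. Earlier, Satija {\it et al.} \cite{SSK} had observed large deviations from Lloyd's exponent $\gamma$ \cite{Lloyd} for the kick that maps to a nearest-neighbor chain. We call it the tangent kick.

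Rigorous work has addressed the existence of localization. Bourgain \cite{Bou} proved it for weak kicks. Shi and Wen \cite{SW} recently proved it for the nearest-neighbor chain at all couplings and almost all frequencies and phases, with decay rate at least $\gamma/40$. We know of no earlier limit law for the slopes. On the arithmetic side, limit laws are known for quadratic Weyl sums \cite{JvH,Mar,CO}, and for sums of smooth functions along skew translations and nilflows \cite{GM,FK}. These do not cover the slope, which is nonlocal, has logarithmic singularities, and must be evaluated at the eigenvalues.

Here we determine the limit law of the slope for the tangent kick, and that of the Thouless measure for a general kick. Two observations make this possible. First, disjoint ranges of momenta contribute orthogonal functions of the period to the traces of the Floquet matrix. Second, the discriminant of this matrix is a trigonometric polynomial in the period whose lowest coefficient can be computed. Jensen's formula, used in the spirit of Herman \cite{Her}, then controls the near degeneracies of the levels. The expansion of the traces over closed paths, and the factorization used for the tangent kick, appear in closely related forms in \cite{SW}. For the cosine kick in the momentum basis our result is weaker: it excludes a continuous limit law, but does not determine the whole distribution.

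In Sec.~\ref{model} we define the model and state the results. Sec.~\ref{traces} treats the traces and Sec.~\ref{states} the passage to the eigenstates. Secs.~\ref{tangent} and \ref{cosine} deal with the two kicks in momentum space, and Sec.~\ref{summary} gives the conclusions.

\section{The Izrailev model and its localization measures}\label{model}

Write $e(x)=e^{2\pi ix}$ and $\alpha=\tau/4\pi$, where $\tau$ is the dimensionless period. Let $J$ be the $N\times N$ matrix whose only nonzero entries are $J_{n,n\pm1}=1/2$ and $J_{NN}=-1/2$. Its eigenvectors are $\sin n\theta_l$, with $\theta_l=2\pi l/(2N+1)$, $1\le l\le N$, and its eigenvalues are $\cos\theta_l$. For the kick potential $v(\cos\theta)$ the Floquet matrix is
\begin{equation}
U=DB,\qquad D=\diag(d_n),\quad d_n=e(\alpha n^2),\qquad B=e^{-iv(J)} .
\end{equation}
We assume that $v=v_k(\xi)$ is real analytic in $(k,\xi)\in\mathbb R\times[-1,1]$, with $v_0=0$. The main examples are
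\begin{equation}
v=k\xi\quad\mbox{(cosine kick)},\qquad v=2\arctan k\xi\quad\mbox{(tangent kick)}.
\end{equation}
For the cosine kick, $D^{-1/2}UD^{1/2}$ is exactly the matrix of \cite{Izr,MR}. The Fourier coefficients $b_m=b_{-m}$ of $e^{-iv(\cos\theta)}$ decay exponentially, and
\begin{equation}\label{images}
B_{nm}=\sum_{s\in\mathbb Z}\left(b_{n-m+s(2N+1)}-b_{n+m+s(2N+1)}\right).
\end{equation}
Neither kick has a finite bandwidth.

Let $u_j$ be orthonormal eigenvectors of $U$, with eigenvalues $z_j=e^{i\phi_j}$. We define the slope of an eigenstate, and the slope at a given quasienergy, by
\begin{equation}\label{slopes}
\sigma_j=-\frac2N\ln|u_j(1)u_j(N)|,\qquad
\sigma(\phi)=-\frac2N\ln\left|(e^{i\phi}-U)^{-1}_{1N}\right| .
\end{equation}
For a profile $|u(n)|^2\propto e^{-2|n-m|/{\cal L}}$ the first formula gives $2/{\cal L}+O(1/N)$, wherever the center $m$ lies. We also use the sums of Herbert, Jones and Thouless \cite{HJT},
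\begin{equation}\label{Y}
T_j=\sum_{i\ne j}\ln|z_j-z_i|,\qquad
Y(\phi)=\ln|\det(e^{i\phi}-U)|=-\re\sum_{t\ge1}\frac{\Tr U^t}{t}\,e^{-it\phi}.
\end{equation}
The {\em Thouless measure} $2T_j/N$ is itself a slope. Orthonormalize $\psi,U\psi,U^2\psi,\dots$ for any cyclic vector $\psi$. In this Krylov basis $U$ is a Hessenberg matrix, so by Cramer's rule the $(N,1)$ entry of its resolvent is ${\rm const}/\det(z-U)$. Taking residues shows that the slope of $u_j$ in this basis is $2T_j/N$ plus a term independent of $j$.

Except in Theorem~\ref{th3}, $\alpha$ is drawn from any bounded probability density with bounded support. The index $j$ and the angle $\phi$ are uniform, and $\E$ averages over all the variables present. Constants $C,c>0$ do not depend on $N$. For functions of $\phi$, $\|\cdot\|$ is the norm of $L^2(d\phi/2\pi)$.

The limit law has an arithmetic and a dynamical ingredient. For $t\ge1$ and $r$ modulo $t$, put
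\begin{equation}
\Theta^N_{t,r}=\frac1{2\sqrt N}\sum_{|\nu|\le tN,\ \nu\equiv r}e(\alpha\nu^2/t).
\end{equation}
By Lemma~\ref{theta} below, these sums converge jointly in law to variables $\Theta_{t,r}$ independent of $\alpha$. The kick enters through sums over closed paths $m_1=0,m_2,\dots,m_t,m_{t+1}=0$ in $\mathbb Z$. With $\Sigma_1=\sum m_s$ and $\Sigma_2=\sum m_s^2$, let
\begin{equation}
a_{t,r}(\alpha)=\sum_{\Sigma_1\equiv r\ ({\rm mod}\ t)}
e\!\left(\alpha(\Sigma_2-\Sigma_1^2/t)\right)\prod_{s=1}^t b_{m_s-m_{s+1}} .
\end{equation}
These functions are bounded and continuous, $a_{t,r}=a_{t,-r}$, and $a_{1,0}=b_0$. Define
\begin{equation}\label{Z}
Z_a(\phi)=-\re\sum_{t\ge1}\frac{e^{-it\phi}}t\sum_r a_{t,r}(\alpha)\Theta_{t,r},\qquad
s_a^2=\frac12\sum_{t\ge1}\frac1{t^2}\sum_r\E|a_{t,r}(\alpha)|^2 .
\end{equation}

We say that {\em the histogram of $X_j$ converges to $Z$} if two conditions hold. First, the random measure $N^{-1}\sum_j\delta_{X_j}$ converges in law, in the first Wasserstein distance $d_W$, to the distribution of $Z(\phi)$ over $\phi$ at fixed $\alpha,\Theta$. Second, $\E|X_j|\to\E|Z|$. In particular $X_j\to Z$ in distribution.

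\begin{theorem}\label{th1}
For every $k$ the series (\ref{Z}) converge, the first in mean square, and $Z_a$ has mean zero and variance $s_a^2$. As $N\to\infty$, $Y(\phi)/\sqrt N\to Z_a$ in distribution, and the variances converge. There is a set ${\cal K}\subset\mathbb R$ without accumulation points, depending only on the family $v_k$, such that for $k\notin{\cal K}$ the histogram of $T_j/\sqrt N$ converges to $Z_a$. For these $k$ the limiting histogram is not deterministic, and
\begin{equation}\label{tail}
\E Z_a^4=\infty,\qquad \limsup_{R\to\infty}R^4\,\Prob(|Z_a|>R)\ge\frac{\ln2}{4\pi^2}|a_{1,0}|^4>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Take the tangent kick with any $k>0$. Let $\gamma={\rm arsinh}(1/k)$ and $\hat a_{t,r}=2a_{t,r}-2(-1)^t\delta_{r0}$. Then the histogram of $\sqrt N(\sigma_j-2\gamma)$ converges to $Z_{\hat a}$. Moreover $\sqrt N(\sigma(\phi)-2\gamma)\to Z_{\hat a}$ in distribution, and
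\begin{equation}
N\,{\rm Var}\,\sigma(\phi)\to{\rm Var}\,Z_{\hat a}=s_{\hat a}^2\in(0,\infty).
\end{equation}
The limiting histogram is not deterministic, and Eq.~(\ref{tail}) holds for $\hat a$, with $\hat a_{1,0}=4/\sqrt{1+k^2}$.
\end{theorem}

For the cosine kick we measure the end amplitudes through soft windows. Fix any $\kappa>0$ and put
\begin{equation}
W_-=\diag(e^{-\kappa(n-1)}),\quad W_+=\diag(e^{-\kappa(N-n)}),\quad
\sigma_j^\kappa=-\frac2N\ln\left(\|W_-u_j\|\,\|W_+u_j\|\right).
\end{equation}
By the Cauchy--Schwarz inequality $0\le\sigma_j^\kappa\le2\kappa$. For an exponential profile $\sigma_j^\kappa$ tends to $\min(2/{\cal L},2\kappa)$.

\begin{theorem}\label{th3}
Take the cosine kick with $0<k\notin{\cal K}$, any fixed irrational $\alpha$, and $d_n=e(\alpha n^2+xn)$, with the quasimomentum parameter $x$ uniform in $[0,1]$. There is a number $\lambda_*\in[0,\kappa]$ such that every limit point of the distribution of $\sigma_j^\kappa$ is supported in $[2\lambda_*,2\kappa]$ and has an atom at $2\lambda_*$. If $\lambda_*<\kappa$, the mass of the atom is at least
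\begin{equation}\label{mass}
\sup_{\lambda_*<\mu\le\kappa}\frac{2(\mu-\lambda_*)}{k\sinh\mu}.
\end{equation}
\end{theorem}

Thus, if a positive fraction of the slopes stays below the cutoff $2\kappa$ in the limit, a positive fraction accumulates at one value below it.

\section{The traces of the Floquet matrix and the theta sums}\label{traces}

Lemmas~\ref{l2}, \ref{disc} and \ref{smooth} hold for all phases of the form
\begin{equation}\label{general}
d_n=\omega_n e(\alpha\nu_n),\qquad |\omega_n|=1,\qquad 0<\nu_1<\dots<\nu_N\ \mbox{ integers},
\end{equation}
with $\omega_n$ fixed. For a nonnegative function of period one, the average over $\alpha$ is at most $C$ times the integral over $[0,1]$. We therefore prove upper bounds for uniform $\alpha$.

\begin{lemma}\label{l2}
For all $N,t_0\ge1$ we have $\E\sum_{t\ge t_0}t^{-2}|\Tr U^t|^2\le CN/\sqrt{t_0}$.
\end{lemma}

\begin{proof}
For an interval $I$ let $D_I,J_I$ be the principal submatrices, $U_I=D_Ie^{-iv(J_I)}$, and
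\[
L_I(z)=\ln\det(1-zU_I)=-\sum_{t\ge1} \frac{z^t}{t}\Tr U_I^t .
\]
Let $\|\cdot\|_2$ be the $\ell^2$ norm of the Taylor coefficients. We first show that cutting $I$ into adjacent intervals $I',I''$ produces a bounded defect:
\begin{equation}\label{defect}
\|L_I-L_{I'}-L_{I''}\|_2\le C .
\end{equation}
The matrix $J_I-J_{I'}\oplus J_{I''}$ has rank two. Hence $P(J_I)-P(J_{I'}\oplus J_{I''})$ has rank at most $2m$ for a polynomial $P$ of degree $m$. Such polynomials approximate $e^{-iv}$ on $[-1,1]$ within $Ce^{-cm}$. So the singular values of $U_I-U_{I'}\oplus U_{I''}$ decay exponentially, and
\[
U_I=(U_{I'}\oplus U_{I''})\prod_m e^{i\beta_mw_mw_m^*},\qquad \|w_m\|=1,\quad |\beta_m|\le\min(\pi,Ce^{-cm}).
\]
Multiplying a unitary $V$ by one factor $e^{i\beta ww^*}$ adds to $\ln\det(1-zV)$ the function
\[
f(z)=\frac{i\beta}2+\ln\left[\cos\frac\beta2-i\sin\frac\beta2\,\Phi(z)\right],\qquad \Phi=w^*\frac{1+zV}{1-zV}\,w .
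\]
Here $f(0)=0$, and $\re\Phi>0$ in the unit disk. For $\beta>0$, $\im f$ therefore lies in $(\beta/2-\pi,\beta/2)$ and has mean zero on circles about the origin. Its mean square is at most $\pi\beta/2$. The case $\beta<0$ is symmetric, so $\|f\|_2^2\le\pi|\beta|$. Summing over the factors gives (\ref{defect}).

Now the $t$-th coefficient of $L_I$, and that of the defect of $I$, is a trigonometric polynomial in $\alpha$ with frequencies in $[t\nu_{\min I},t\nu_{\max I}]$. Disjoint intervals therefore give orthogonal functions of $\alpha$.

Partition $[1,N]$ into consecutive intervals of length $2^s$, the last possibly shorter. Passing from $s$ to $s+1$ adds at most $N/2^s$ mutually orthogonal defects. Start from $\ell=2^{s_0}\in[\sqrt{t_0},2\sqrt{t_0})$. The root mean square of $\|L_{[1,N]}-\sum_IL_I\|_2$ is then at most
\[
C\sum_{s\ge s_0}(N/2^s)^{1/2}\le C(N/\ell)^{1/2}.
\]
Again by orthogonality, the coefficients $t\ge t_0$ of $\sum_IL_I$ have total mean square at most $\sum_{t\ge t_0}t^{-2}\sum_I|I|^2\le2N\ell/t_0$.
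\end{proof}

The next lemma is a joint version of Marklof's limit theorem \cite{Mar}, and we prove it by his method.

\begin{lemma}\label{theta}
The family $(\alpha,\Theta^N_{t,r})$ converges in finite-dimensional distributions to $(\alpha,\Theta_{t,r})$. The family $\Theta$ is independent of $\alpha$, and its law does not depend on the density of $\alpha$. Each $|\Theta^N_{t,r}|^2$ is uniformly integrable in $N$, and
\begin{equation}\label{cov}
\E\,\Theta_{t,r}\overline{\Theta_{t,r'}}=\tfrac12(\delta_{r,r'}+\delta_{r,-r'}).
\end{equation}
\end{lemma}

\begin{proof}
We use two standard facts.

(i) The series $\vartheta_{t,r}(w)=\sum_{\nu\equiv r}e(w\nu^2/t)$ is a modular form of weight $1/2$ for a congruence subgroup \cite{Shi}. Let ${\rm Mp}$ be the metaplectic double cover of ${\rm SL}_2(\mathbb R)$. Let ${\sf n}_\alpha$ and ${\sf a}_y$ be its one-parameter subgroups acting by $w\mapsto w+\alpha$ and $w\mapsto yw$. For finitely many pairs $(t,r)$ there are then a common lattice $\Gamma$ and continuous functions $F_{t,r}$ on $\Gamma\backslash{\rm Mp}$ with
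\[
F_{t,r}({\sf n}_\alpha{\sf a}_y)=y^{1/4}\vartheta_{t,r}(\alpha+iy),\qquad
|F_{t,r}({\sf n}_\alpha{\sf a}_y)|\le C\,{\rm ht}(\alpha+iy)^{1/4}.
\]
Here ${\rm ht}(w)$ is the maximum of $\im w/|qw-p|^2$ over coprime $p,q$.

(ii) If $\alpha$ has a density, then $\Gamma{\sf n}_\alpha{\sf a}_y$ converges in law, as $y\to0$, to the invariant probability measure on $\Gamma\backslash{\rm Mp}$. This is the equidistribution of expanding horocycles \cite{EM,Mar}. Since it holds for every density, the limit is independent of $\alpha$.

In $\Theta^N_{t,r}$ replace the cutoff ${\bf 1}_{[-1,1]}(s)$, $s=\nu/tN$, by a finite sum $\chi(s)=\sum_{m\ge1}\chi_me^{-2\pi mts^2}$. The result is
\[
\tfrac12\sum_m\chi_m\,m^{-1/4}F_{t,r}({\sf n}_\alpha{\sf a}_{1/N^2}{\sf a}_m).
\]
By (ii) these smoothed sums converge jointly, to limits independent of $\alpha$.

If $y\le1\le H$, then ${\rm ht}(\alpha+iy)>H$ requires $|q\alpha-p|\le(y/H)^{1/2}$ for some $1\le q\le(yH)^{-1/2}$. Such $\alpha$ have measure at most $2/H$ in a unit interval. Hence the smoothed sums have bounded third moments.

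The frequencies $\nu^2/t$ with $\nu\equiv r$ differ by integers, and each occurs at most twice. By Parseval's identity the mean square error of the smoothing is asymptotically at most $C\int|\chi-{\bf 1}_{[-1,1]}|^2ds$. This can be made arbitrarily small, because the Gaussians above span a dense set of even functions in $L^2(\mathbb R)$. Convergence and uniform integrability follow. To obtain (\ref{cov}), take $\alpha$ uniform on $[0,t]$ and count the pairs $\nu=\pm\nu'$.
\end{proof}

We now express the traces through these sums. For fixed $t$,
\begin{equation}\label{trace}
\Tr U^t=\sqrt N\sum_r a_{t,r}(\alpha)\Theta^N_{t,r}+O(1).
\end{equation}
Indeed, Eq.~(\ref{images}) gives $\sum_{n,m}|B_{nm}-b_{n-m}|\le C$. Up to $O(1)$ we may thus replace $B_{nm}$ by $b_{n-m}$ and sum over all closed paths $n+m_s$ in $\mathbb Z$ with $1\le n\le N$. The phase of a path is determined by
\[
\sum_{s=1}^t(n+m_s)^2=\nu^2/t+\Sigma_2-\Sigma_1^2/t,\qquad \nu=tn+\Sigma_1 .
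\]
Changing the range of $\nu$ to $0<\nu\le tN$ alters at most $2|\Sigma_1|+2$ terms, which is summable against the path weights. The symmetry $a_{t,r}=a_{t,-r}$ then gives (\ref{trace}).

By Eq.~(\ref{trace}) and Lemma~\ref{theta}, any finite set of Fourier coefficients of $Y/\sqrt N$ converges in law, with second moments, to that of $Z_a$. By Lemma~\ref{l2} the frequencies $t\ge t_0$ contribute at most $C/\sqrt{t_0}$ in mean square, and this bound passes to the limit. Using (\ref{cov}) we obtain
\begin{equation}\label{circle}
Y/\sqrt N\to Z_a\ \mbox{ in law in } L^2(d\phi),\qquad \E\|Y\|^2/N\to\E\|Z_a\|^2=s_a^2<\infty .
\end{equation}
This proves the first part of Theorem~\ref{th1}.

For the tails we use the known asymptotics \cite{Mar,CO} for the limit of $N^{-1/2}\sum_{n\le N}e(\alpha n^2)$,
\begin{equation}\label{marklof}
\Prob(|\Theta_{1,0}|>R)\sim\frac{4\ln2}{\pi^2}R^{-4}.
\end{equation}
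The first Fourier coefficient of $Z_a$ has modulus $|a_{1,0}\Theta_{1,0}|/2$, which is therefore a lower bound for the mean of $|Z_a|$ over $\phi$. If $a_{1,0}\ne0$, convexity gives
\[
\E(|Z_a|-R)_+\ge\E\left(\tfrac12|a_{1,0}\Theta_{1,0}|-R\right)_+\sim\frac{\ln2}{4\pi^2}\,\frac{|a_{1,0}|^4}{3R^3}.
\]
The left side equals $\int_R^\infty\Prob(|Z_a|>s)\,ds$, so both statements in (\ref{tail}) follow. Finally, the variance $\|Z_a\|^2$ of the limiting histogram is finite almost surely. It is at least $|a_{1,0}\Theta_{1,0}|^2/2$, which is unbounded, so it is not constant.

\section{The distribution over the eigenstates}\label{states}

Eq.~(\ref{circle}) does not yet describe $T_j$, because the eigenvalues sit at the singularities of $Y$. We must rule out a large number of extremely close levels. Let $M_m$ be the leading $m\times m$ minor of $B$, with $M_0=1$.

\begin{lemma}\label{disc}
We have $\int_0^1\sum_jT_j\,d\alpha\ge2\sum_{m<N}\ln|M_m|$.
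\end{lemma}

\begin{proof}
We may assume that all $M_m\ne0$. The sum $\sum_jT_j$ is the logarithm of the modulus of the discriminant $\prod_{i<j}(z_i-z_j)^2$, which is a polynomial in $q=e(\alpha)$. Continue $U$ to complex $q$. The $m$-th elementary symmetric function of its eigenvalues is the sum of its principal $m\times m$ minors, and equals
\[
q^{\nu_1+\dots+\nu_m}\left[\omega_1\cdots\omega_mM_m+O(q)\right].
\]
The $\nu_m$ increase strictly, so by the Newton polygon the eigenvalues can be labeled such that $|z_m|\sim|q|^{\nu_m}|M_m/M_{m-1}|$ as $q\to0$. The lowest nonzero coefficient of the discriminant thus has modulus
\[
\prod_m|M_m/M_{m-1}|^{2(N-m)}=\prod_{m<N}|M_m|^2 .
\]
Jensen's formula completes the proof.
\end{proof}

\begin{lemma}\label{minors}
Outside a set ${\cal K}$ without accumulation points, $b_0\neq0$ and, for large $N$,
\begin{equation}\label{M}
\sum_{m<N}\ln|M_m|\ge-CN .
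\end{equation}
\end{lemma}

\begin{proof}
By unitarity $|M_m|^2=\det(1-H^*H)$, where $H_{pq}=B_{m+p,m+1-q}$ for $1\le p\le m'=N-m$ and $1\le q\le m$. Pad $H$ with zeros. By Eq.~(\ref{images}), $|H_{pq}|\le Ce^{-c(p+q)}$. As $N\to\infty$ the entries in the allowed range tend to
\[
\begin{array}{ll}
b_{p+q-1} & \mbox{if } m,m'\to\infty,\\
b_{p+q-1}-b_{2m+1+p-q}\quad & \mbox{if $m$ is fixed},\\
b_{p+q-1}-b_{2m'-p+q} & \mbox{if $m'$ is fixed}.
\end{array}
\]
The convergence holds in the Hilbert--Schmidt norm, locally uniformly in $k$. Call the limits of the determinant $\Delta_\infty(k)$, $\Delta_m(k)$ and $\Delta'_{m'}(k)$.

In the first case $1-H^*H={\cal T}^*{\cal T}$, where ${\cal T}$ is the Toeplitz operator with symbol $e^{-iv(\cos\theta)}$. A Toeplitz operator with a continuous nonvanishing symbol of winding number zero is invertible \cite{BS}. Hence $\Delta_\infty>0$ for every $k$.

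The functions $\Delta_m$ and $\Delta'_m$ are real analytic and equal to $1$ at $k=0$. They tend to $\Delta_\infty$ locally uniformly as $m\to\infty$. Together they have only finitely many zeros in any bounded interval. Let ${\cal K}$ consist of these zeros and those of the analytic function $b_0(k)$. Every sequence of pairs $(m,N)$ with $N\to\infty$ has a subsequence of one of the three types. So for $k\notin{\cal K}$ and large $N$, all $|M_m|\ge c$.
\end{proof}

Under (\ref{M}) the discriminant does not vanish identically, so the spectrum is simple almost surely. Put $\varrho=1-N^{-3/4}$. Denote by $f^\varrho$ the Poisson smoothing of $f$, which multiplies the $t$-th Fourier coefficient by $\varrho^{|t|}$. Let ${\cal E}=\sum_{t\ge1}\varrho^t|\Tr U^t|^2/t$.

\begin{lemma}\label{smooth}
Assume (\ref{M}). For every function $f(\phi)$, which may depend on $\alpha$,
\begin{equation}\label{three}
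\E\,{\cal E}\le CN^{5/4},\qquad
\E|T_j-Y^\varrho(\phi_j)|\le CN^{1/4},\qquad
\E|f^\varrho(\phi_j)|\le C\left(\E\|f\|^2\right)^{1/2}.
\end{equation}
In particular $\E|T_j|\le C\sqrt N$.
\end{lemma}

\begin{proof}
We have $Y^\varrho(\phi_j)=\sum_i\ln|1-\varrho z_i\bar z_j|$. For $|w|=1$,
\begin{equation}\label{elem}
|1-\varrho w|^2=(1-\varrho)^2+\varrho|1-w|^2 .
\end{equation}
Hence $\epsilon_j=Y^\varrho(\phi_j)-T_j+C_0N^{1/4}\ge0$ for a suitable constant $C_0$. Since $\sum_jY^\varrho(\phi_j)=-{\cal E}$,
\[
{\cal E}+\sum_j\epsilon_j=C_0N^{5/4}-\sum_jT_j .
\]
All terms on the left are nonnegative, so Lemma~\ref{disc} gives the first two bounds.

Let $p(\phi)$ be the Poisson smoothing of the normalized level density. Since $t\varrho^t\le N^{3/4}$,
\[
\|p\|^2=1+2N^{-2}\sum_{t\ge1}\varrho^{2t}|\Tr U^t|^2\le1+2N^{-5/4}{\cal E}.
\]
The third bound follows from $N^{-1}\sum_j|f^\varrho(\phi_j)|\le\|f\|\,\|p\|$ and the Cauchy--Schwarz inequality. For the last assertion take $f=Y$ and use Lemma~\ref{l2}.
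\end{proof}

We can now complete the proof of Theorem~\ref{th1}. Split $Y/\sqrt N=P+f$, where $P$ contains the frequencies $t<t_0$. By Lemmas~\ref{l2} and \ref{smooth},
\[
\E\left|T_j/\sqrt N-P(\phi_j)\right|+\E\left|Y(\phi)/\sqrt N-P(\phi)\right|\le Ct_0^{-1/4}+o(1).
\]
Since $\Tr U^t/N\to0$ for every $t$, the empirical distribution of the $\phi_j$ tends in probability to the uniform one. For fixed $t_0$ the Lipschitz constant of $P$ has a bounded second moment. So the distance $d_W$ between the distributions of $P(\phi_j)$ and $P(\phi)$ tends to zero in mean. Letting $t_0\to\infty$, the same holds for $T_j/\sqrt N$ and $Y(\phi)/\sqrt N$. The map from a function to its distribution is Lipschitz from $L^2$ to $d_W$, and the theorem follows from Eq.~(\ref{circle}). \hfill$\square$

\section{The slopes for the tangent kick}\label{tangent}

We turn to Theorem~\ref{th2}. Put $A=1+ikJ$, so that $B=\bar AA^{-1}=2A^{-1}-1$ and $b_0=2(1+k^2)^{-1/2}-1$. The matrix
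\[
Q(z)=(z-U)A=(z+D)A-2D
\]
is tridiagonal. Dividing its $n$-th row by $i(z+d_n)$ gives the chain of \cite{FGP}, with potential $\tan(\phi/2-\pi\alpha n^2)$. We have $(z-U)^{-1}=(z+D)^{-1}(1+2DQ^{-1})$, and Cramer's rule yields
\begin{equation}\label{cramer}
\left|(z-U)^{-1}_{1N}\right|=\frac{2(k/2)^{N-1}}{|\det A|}\,
\frac{\prod_{n=2}^{N-1}|z+d_n|}{|\det(z-U)|}.
\end{equation}
Comparing a Riemann sum with its integral gives
\[
\ln|\det A|=\sum_l\ln|1+ik\cos\theta_l|=N\left[\gamma+\ln(k/2)\right]+O(1).
\]
Let $X(\phi)=\sum_{n=2}^{N-1}\ln|e^{i\phi}+d_n|$. Eq.~(\ref{cramer}) and its residue at a simple eigenvalue give
\begin{equation}\label{exact}
\frac N2\left[\sigma(\phi)-2\gamma\right]=Y(\phi)-X(\phi)+O(1),\qquad
\frac N2\left[\sigma_j-2\gamma\right]=T_j-X(\phi_j)+O(1),
\end{equation}
where $O(1)$ is a nonrandom number.

The Fourier series of $X$ is that of Eq.~(\ref{Y}) with $\Tr U^t$ replaced by
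\[
(-1)^t\sum_{n=2}^{N-1}d_n^t=(-1)^t\sqrt N\,\Theta^N_{t,0}+O(1).
\]
This has mean square at most $CN$, uniformly in $t$. The proof of (\ref{circle}) therefore applies to $2(Y-X)$, with $\hat a$ in place of $a$, and so does the argument following Eq.~(\ref{marklof}). This proves the statements about $\sigma(\phi)$ and about the law of $Z_{\hat a}$. Two further estimates are needed for the eigenstates.

First, (\ref{M}) holds for {\em every} $k>0$. The product $M_m\det A$ is the determinant of the matrix whose first $m$ rows come from $\bar A$ and whose other rows come from $A$. Expanding this determinant and $\det A$ across the bond $(m,m+1)$ gives
\[
|M_m|=\left|\frac{1-\bar\xi_m\eta_{N-m}}{1+\xi_m\eta_{N-m}}\right|,\qquad
\xi_m=\frac k2\left(A_{[1,m]}^{-1}\right)_{mm},\quad
\eta_{N-m}=\frac k2\left(A_{[m+1,N]}^{-1}\right)_{m+1,m+1}.
\]
Both sequences are orbits of $w\mapsto1/(2/k+w)$, with $\xi_0=0$ and $\eta_0=-i$. After one step they lie in the open right half-plane, and they converge to the attracting fixed point $e^{-\gamma}<1$. Hence $|M_m|\ge c$ for all but a bounded number of $m$. Moreover, for $m\ge1$ the $\xi_m$ are real and at least $c$, while
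\[
|\im\eta_m|=\prod_{i=1}^m|\eta_i|^2\ge e^{-Cm}.
\]
The remaining minors are thus at least $e^{-CN}$ in modulus, and (\ref{M}) follows.

Second, we claim that
\begin{equation}\label{Xs}
\E|X(\phi_j)-X^\varrho(\phi_j)|\le CN^{1/4}.
\end{equation}
By (\ref{elem}), $X^\varrho-X\ge-CN^{1/4}$ everywhere. It therefore suffices to bound $\int_0^1\sum_j(X^\varrho-X)(\phi_j)\,d\alpha$ from above by $CN^{5/4}$. The Fourier series gives
\[
\Big|\sum_jX^\varrho(\phi_j)\Big|\le{\cal E}+\sum_{t\ge1}\frac{\varrho^t}t\Big|\sum_{n=2}^{N-1}d_n^t\Big|^2,
\]
whose integral is at most $CN^{5/4}$. Next,
\[
\sum_jX(\phi_j)=\sum_{n=2}^{N-1}\ln|\det(d_n+U)| .
\]
The $n$-th row of $Q(-d_n)$ has the single nonzero entry $-2d_n$, on the diagonal. Its determinant factorizes, and we get
\[
|\det(d_n+U)|=2\,|(A^{-1})_{nn}|\;|\det(1+\bar d_nU_{[1,n-1]})|\;|\det(1+\bar d_nU_{[n+1,N]})| .
\]
Here $\re(A^{-1})_{nn}\ge1/(1+k^2)$. The two determinants on the right are polynomials in $e(-\alpha)$ and $e(\alpha)$, respectively, with constant term $1$. By Jensen's formula the logarithms of their moduli have nonnegative integrals. Hence $\int_0^1\sum_jX(\phi_j)\,d\alpha\ge-CN$, which proves (\ref{Xs}).

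By Eqs.~(\ref{three}), (\ref{exact}) and (\ref{Xs}), the variable $\sqrt N(\sigma_j-2\gamma)$ differs from $2(Y-X)^\varrho(\phi_j)/\sqrt N$ by $O(N^{-1/4})$ in mean. The last argument of Sec.~\ref{states}, applied to $2(Y-X)$, completes the proof of Theorem~\ref{th2}. \hfill$\square$

\section{The slopes for the cosine kick}\label{cosine}

For the cosine kick we have no product formula like (\ref{cramer}). We prove Theorem~\ref{th3} by subadditivity and subharmonicity, the latter in the manner of Craig and Simon \cite{CS}. The band of the matrix is never truncated.

For the moment omit the corner entry $J_{NN}$. For an interval $I$ let $W_\pm$ be the windows at its two ends, and for $|z|\neq1$ put
\[
g_I(z)=\|W_+(z-U_I)^{-1}W_-\|+e^{-\kappa|I|}.
\]
Constants may now depend on $|z|$ and $\kappa$. Cut $I$ after the site $m$ into $I',I''$, and let $W=\diag(e^{-\kappa|n-m|})$. The matrices $W^{\pm1}J_IW^{\mp1}$ are uniformly bounded, so Duhamel's formula gives
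\[
U_I-U_{I'}\oplus U_{I''}=WVW,\qquad\|V\|\le C .
\]
Let $G$ and $G_0$ be the resolvents of $U_I$ and $U_{I'}\oplus U_{I''}$. Then
\[
G=G_0+G_0W\,(V+VWGWV)\,WG_0 .
\]
Inspecting the two blocks of $G_0$ we find
\[
\|W_+G_0W_-\|\le g_{I'}g_{I''},\qquad \|W_+G_0W\|\le Cg_{I''},\qquad \|WG_0W_-\|\le Cg_{I'} .
\]
Hence $g_I\le Cg_{I'}g_{I''}$. Restoring the corner entry is a perturbation of the form $W_+VW_+$. By the resolvent identity it changes $g=g_{[1,N]}$ by at most a constant factor in either direction.

Write $z=e^se(-y)$. A unit shift of $I$ acts on the phases by $(x,y)\mapsto(x+2\alpha,y+x+\alpha)$, which is ergodic for irrational $\alpha$. By the subadditive ergodic theorem \cite{King}, for each $s\ne0$,
\begin{equation}\label{king}
N^{-1}\ln g(z)\to-\lambda(s)\in[-\kappa,0]
\end{equation}
almost everywhere and in $L^1(dx\,dy)$.

For $0<\mu\le\kappa$, conjugation by $\diag(e^{\mu n})$ gives $J$ an anti-Hermitian part of norm at most $\sinh\mu$. The conjugates of $U^{\pm1}$ therefore have norm at most $e^{k\sinh\mu}$. Summing the Neumann series of the resolvent, as in the Combes--Thomas argument \cite{CT}, we obtain
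\begin{equation}\label{ct}
\lambda(s)\ge\mu\quad\mbox{for }|s|>k\sinh\mu .
\end{equation}

Let $R_j=W_+u_ju_j^*W_-$, so that $\|R_j\|=e^{-N\sigma_j^\kappa/2}$. For a set ${\cal S}$ of indices and $\eta\le\kappa$ define
\[
h_{{\cal S},\eta}(z)=\frac1N\ln\left[\Big(\Big\|\sum_{j\in{\cal S}}\frac{R_j}{z-z_j}\Big\|+e^{-\eta N}\Big)\prod_{j\in{\cal S}}|z-z_j|\right].
\]
The square bracket is a norm of a vector-valued polynomial. Hence $h_{{\cal S},\eta}$ is subharmonic in the plane, and its mean over $|z|=e^s$ is convex in $s$.

Write $h$ for the case where ${\cal S}$ contains all indices and $\eta=\kappa$. By (\ref{king}) its circular mean tends to $s_+-\lambda(s)$, which is therefore convex. So $\lambda$ extends continuously to $s=0$ and is concave on each half-line. We set $\lambda_*=\lambda(0)$.

{\em The lower edge.} The phases have the form (\ref{general}), with $x$ as the random variable and $\nu_n=n$. By Lemma~\ref{l2} and Eq.~(\ref{king}), $h\to s-\lambda(s)$ in mean on each circle $|z|=e^s>1$. Bound $h$ on the unit circle by its Poisson integral over this larger circle, and then let $s\to0$. This gives $\max_{|z|=1}h\le-\lambda_*+o(1)$ in probability. On the other hand
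\[
h(z_j)=T_j/N-\sigma_j^\kappa/2,
\]
and $\E|T_j|\le C\sqrt N$ by Lemma~\ref{smooth}. Hence $\Prob(\sigma_j^\kappa<2\lambda_*-\delta)\to0$ for every $\delta>0$. If $\lambda_*=\kappa$ the proof is complete.

{\em The atom.} Let $\lambda_*<\eta<\kappa$ and ${\cal S}=\{j:\sigma_j^\kappa\le2\eta\}$. On $|z|=e^s\ne1$ the terms of the resolvent with $j\notin{\cal S}$ contribute at most $CNe^{-\eta N}$. The circular mean of $h_{{\cal S},\eta}$ is thus
\[
\frac{|{\cal S}|}N\,s_+-\min\left(\lambda(s),\eta\right)+o(1).
\]
Choose $0<s_1<s_2$ so small that $\lambda<\eta$ on $[-s_2,s_2]$. By convexity the chord over $[s_1,s_2]$ has at least the slope of the chord over $[-s_2,-s_1]$. Average over $x$, let $N\to\infty$, and then let $s_1\to0$. We find
\[
\liminf_{N\to\infty}\Prob(\sigma_j^\kappa\le2\eta)\ge\frac{\lambda(s_2)+\lambda(-s_2)-2\lambda_*}{s_2}.
\]
By concavity the right side is nonincreasing in $s_2$. For small $s_2$ it is at least its value at $k\sinh\mu$, which by (\ref{ct}) is at least $2(\mu-\lambda_*)/(k\sinh\mu)$. Letting $\eta\downarrow\lambda_*$ proves (\ref{mass}) and Theorem~\ref{th3}. \hfill$\square$

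\section{Summary}\label{summary}

For the tangent kick we have solved the problem raised in \cite{MR}, at every kick strength. The slope of the eigenstates concentrates at $2\,{\rm arsinh}(1/k)$, its width is of order $N^{-1/2}$, and its limit law and the variance of that law are given by Eq.~(\ref{Z}). An infinite bandwidth of the Floquet matrix therefore does not by itself prevent self-averaging. The rotator does differ from a wire with independent disorder, and the difference is arithmetic. The limit law has no fourth moment, and the rescaled histogram of a single matrix continues to fluctuate with the period. The same holds for the Thouless measure of the standard Izrailev model, for all $k$ outside a discrete set.

For the cosine kick in momentum space we have proved less. With a random quasimomentum, any limit distribution of the slopes has a sharp lower edge carrying an atom, which excludes a Gaussian or any other continuous law. We have not shown that the atom has full mass, nor obtained the $N^{-1/2}$ fluctuations around it, nor treated zero quasimomentum. The first of these questions is analogous to the one studied for random strips in \cite{GS}.

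All our measures probe the whole sample. The entropy localization length, or a slope fitted over a range that does not grow with $N$, is a different observable. Such local measures are known to fluctuate even in infinite wires of finite bandwidth \cite{FM}. This may account for the $N$-independent widths reported in \cite{MR}.

\end{document}
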